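# A one-page proof of the Boscain–Laurent confinement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscain and Laurent proved that the Laplace–Beltrami operator of a compact almost-Riemannian surface without tangency points is essentially self-adjoint and has compact resolvent. We derive both statements from the inequality $\Delta(u^2)\ge 2u\Delta u$, tested against explicit functions of the determinant of an orthonormal frame. In a separate section we use the theorem to prove essential self-adjointness for every almost-Riemannian structure on a compact surface, tangency points included.

## 1. Introduction

Let $M$ be a compact smooth surface without boundary. An *almost-Riemannian structure* (2-ARS) is a morphism from a rank-two Euclidean bundle to $TM$ whose image is bracket generating. Locally it is given by a *frame* of smooth vector fields $X_1,X_2$, defined up to a smooth orthogonal change.

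Let $Z$ be the set where $X_1,X_2$ are dependent, and put $\Omega=M\setminus Z$. Declaring the frame orthonormal gives a Riemannian metric on $\Omega$, with area $\omega$. We write
$$\nabla u=(X_1u)X_1+(X_2u)X_2,\qquad |\nabla u|^2=(X_1u)^2+(X_2u)^2,\qquad \Delta=\operatorname{div}_\omega\nabla .$$
Integrals with no measure indicated, the space $L^2$, and the norm $\|\cdot\|$ all refer to $(\Omega,\omega)$. The letter $C$ denotes a constant that may change from line to line.

**Theorem 1** (Boscain–Laurent [BL, Theorem 1]). *Assume*
$$\operatorname{span}\{X_1,X_2,[X_1,X_2]\}_q=T_qM\quad\text{for every }q\in M. \tag{HB}$$
*Then:*

1. *$\Delta$, with domain $C_c^\infty(\Omega)$, is essentially self-adjoint in $L^2$.*
2. *Its closure $\bar\Delta$ has domain $\{u\in L^2:\Delta u\in L^2\}$, where $\Delta u$ is taken in the sense of distributions on $\Omega$.*
3. *$(1-\bar\Delta)^{-1}$ is compact. Hence the spectrum is discrete and consists of eigenvalues of finite multiplicity.*

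The statement in [BL] also assumes that $M$ is orientable and that $Z$ is an embedded curve. We use neither assumption.

### Previous proofs

The proof in [BL] builds a normal form around each component of $Z$ and conjugates $\Delta$ to an operator with the critical potential $3/(4x^2)$. It treats the main part with Kato's inequality, following Simon [S] and Kalf–Walter [KW]. It treats the remainder with the Kato–Rellich theorem, and then patches the local results.

The simplest complete proof I know is that of Prandi, Rizzi and Seri [PRS]. It covers "regular" structures in all dimensions, and Franceschi, Prandi and Rizzi [FPR1] extended it to sub-Laplacians. It has four stages:

- proving that the distance from $Z$ is smooth near $Z$, using the normal exponential map;
- estimating an effective potential;
- proving a Hardy inequality with the critical constant;
- applying an Agmon estimate, in the manner of Nenciu–Nenciu [NN].

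Beschastnyi and Quan [BQ] give a pseudodifferential approach. Arguments by separation of variables [BP, GMP] apply to model metrics only.

### What is new

**A shorter proof.** Section 2 is a complete proof of Theorem 1. It needs none of the four stages above. It also uses no normal form, conjugation, Kato inequality, perturbation theory or patching.

The idea is visible on the Grushin plane, where $\Delta=\partial_x^2+x^2\partial_y^2-x^{-1}\partial_x$. The function $x^2$ is harmonic. Because it vanishes to second order, it can be cut off near $Z$ with a *bounded* error in its Laplacian, and such an error can be paired with $u^2\in L^1$. In general the determinant of the frame replaces $x$, and one exponential factor absorbs the lower-order terms.

Testing against a truncated supersolution is a classical device [S, KW, BL]. Integrating by parts twice is also standard for degenerate equations; see for example [NP]. The contribution here is a global explicit test function with which this device alone suffices.

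**Removal of (HB).** Section 3, which is not needed for Theorem 1, proves the following.

**Theorem 2.** *Statements 1 and 2 of Theorem 1 hold for every 2-ARS on a compact surface.*

This answers Question [Q] of [BL] for compact surfaces. To my knowledge it was open even for generic tangency points [FPR2] and for non-regular structures in general [PRS]. Beschastnyi [B] treats tangency points after adding a singular potential to $\Delta$. We make no claim about statement 3 in this generality.

## 2. Proof of Theorem 1

Since $\Delta$ is a real operator, we may work with real functions. Besides Green's formula, we use two textbook facts, valid on any Riemannian manifold $\Omega$.

- **The basic criterion** ([RS, Theorem X.26] and interior elliptic regularity). Suppose that, for some $\lambda>0$, the only smooth $u\in L^2$ with $\Delta u=\lambda u$ is $u=0$. Then $\Delta$ is essentially self-adjoint on $C_c^\infty(\Omega)$.
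- **Rellich's theorem.** A family of functions supported in a fixed compact subset of $\Omega$, with $\|u\|+\|\nabla u\|$ bounded, is precompact in $L^2$.

Let $u$ and $\psi\ge0$ be smooth on $\Omega$, with at least one of them compactly supported. Green's formula and $\Delta(u^2)=2u\Delta u+2|\nabla u|^2$ give
$$2\int \psi\,u\,\Delta u\ \le\ \int u^2\,\Delta\psi. \tag{1}$$

### Step 1. The determinant

Fix a smooth positive density $\mu$ on $M$. Locally write $\mu=|\nu|$ for an area form $\nu$, and set $f=\nu(X_1,X_2)$. The function $\rho=|f|$ does not depend on the local choices. It is continuous on $M$, its zero set is $Z$, and $\omega=\mu/\rho$. Thus
$$\Delta\psi=\rho\operatorname{div}_\mu(\rho^{-1}\nabla\psi). \tag{2}$$
Since $f$ is smooth and $M$ is compact, $|\nabla\rho|$ and $b:=\operatorname{div}_\mu\nabla\rho$ are bounded on $\Omega$.

At a point $q\in Z$, rotate the frame by a constant angle so that $X_2(q)=0$. The Leibniz rule gives $X_1f(q)=\nu(X_1,[X_1,X_2])(q)$, which is nonzero by (HB). By compactness there is therefore $c>0$, and then $a>0$, such that on $\Omega$
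$$|\nabla\rho|^2+\rho\ge c,\qquad b\le a\,(|\nabla\rho|^2+\rho). \tag{3}$$

### Step 2. Self-adjointness

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
$$\phi=\int_0^\rho te^{-at}\,dt,\qquad \phi_n=\int_0^\rho te^{-at}\chi(nt)\,dt .$$
Then $\phi_n\in C_c^\infty(\Omega)$ and $0\le\phi_n\uparrow\phi$. The function $\phi$ is bounded, and $\phi\ge\frac12\rho^2e^{-a\rho}$. By (2) and (3),
$$
\begin{aligned}
\Delta\phi_n&=\rho e^{-a\rho}\chi(n\rho)\,\bigl(b-a|\nabla\rho|^2\bigr)+n\rho\,\chi'(n\rho)\,e^{-a\rho}|\nabla\rho|^2\\
&\le 2a\phi+C\,\mathbf 1_{\{\rho<1/n\}},
\end{aligned}
$$
with $C$ independent of $n$.

Let $u\in L^2$ be smooth with $\Delta u=(a+1)u$. Taking $\psi=\phi_n$ in (1) gives
$$2(a+1)\int u^2\phi_n\ \le\ 2a\int u^2\phi+C\int_{\{\rho<1/n\}}u^2 .$$
Let $n\to\infty$. Dominated convergence gives $\int u^2\phi\le0$, so $u=0$. This proves statement 1.

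It follows that $\bar\Delta=\Delta^*$. By the definition of the adjoint, the domain of $\Delta^*$ is $\{u\in L^2:\Delta u\in L^2\}$. This proves statement 2.

### Step 3. Compactness

Let $B=\{u\in C_c^\infty(\Omega):\|u\|+\|\Delta u\|\le1\}$. By (2) and (3),
$$\Delta\rho=b-|\nabla\rho|^2/\rho\le C-c/\rho .$$
For $u\in B$, taking $\psi=\rho$ in (1) therefore gives
$$c\int\frac{u^2}{\rho}\ \le\ C\|u\|^2-2\int\rho\,u\,\Delta u\ \le\ C .$$
Hence $\|u-\chi(n\rho)u\|^2\le C/n$, uniformly on $B$.

Also $\|\nabla u\|^2=-\int u\Delta u\le1$ on $B$, so each set $\chi(n\rho)B$ is precompact by Rellich's theorem. Thus $B$ is precompact in $L^2$. Its closure contains the unit ball of $D(\bar\Delta)$ for the graph norm. Since $(1-\bar\Delta)^{-1}$ is bounded from $L^2$ to $D(\bar\Delta)$, it is compact on $L^2$. This proves statement 3. ∎

**Remark.** The confinement corollary of [BL] follows at once. The indicator function of a component of $\Omega$ preserves $C_c^\infty(\Omega)$ and commutes with $\Delta$. It therefore commutes with $\bar\Delta$, and with the heat, wave and Schrödinger propagators.

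## 3. Arbitrary singular sets: proof of Theorem 2

We now drop (HB). The definition of $\rho$, formula (2), and the boundedness of $|\nabla\rho|$ remain valid. A point of $Z$ at which (HB) holds is a *Grushin point*. We treat Grushin points with Theorem 1, and all other points with a Hardy inequality that has room to spare.

We use the local normal forms of Agrachev, Boscain and Sigalotti [ABS]. Near any point there are coordinates and a frame with
$$X_1=\partial_x,\qquad X_2=f(x,y)\,\partial_y,\qquad f\text{ smooth}. \tag{4}$$
Near a Grushin point one can take $f=xe^{\xi(x,y)}$ with $\xi$ smooth.

### 3.1. Localization

Fix a smooth $u\in L^2$ with $\Delta u=u$. Let $H$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|v\|_H^2=\|v\|^2+\|\nabla v\|^2$. If $u\in H$, the equation makes $u$ orthogonal in $H$ to $C_c^\infty(\Omega)$, so $u=0$.

Let $S$ be the common zero set of the ideal
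$$\{\eta\in C^\infty(M):\eta u\in H\}.$$
It is a closed subset of $Z$. By a partition of unity, the ideal contains every smooth function that vanishes near $S$. **It therefore suffices to show that $S=\emptyset$.**

Call $\psi$ a *multiplier* if it is continuous on $M$, locally Lipschitz on $\Omega$, and $|\nabla\psi|$ is essentially bounded. Multiplication by such a function is bounded on $H$. Smooth functions on $M$ and the function $\rho$ are multipliers. The next lemma is a form of the classical Wienholtz–Agmon identity; see [NN].

**Lemma 3.** *If a multiplier $\psi\ge0$ vanishes on $S$, then $\psi u\in H$ and $\|\psi u\|_H=\|u\nabla\psi\|$.*

*Proof.* First let $\psi$ be a multiplier of any sign that vanishes near $S$. Choose a smooth $\zeta$ that vanishes near $S$ and equals $1$ near $\operatorname{supp}\psi$. Then $\zeta u\in H$, so $\psi u\in H$. The equation gives $(\zeta u,\psi^2v)_H=0$ for $v\in C_c^\infty(\Omega)$, and by density for $v=\zeta u$. The identity follows, because
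$$\langle\nabla u,\nabla(\psi^2u)\rangle=|\nabla(\psi u)|^2-u^2|\nabla\psi|^2 .$$

For $\psi$ as in the lemma, apply this to $\psi_\varepsilon=(\psi-\varepsilon)_+$ and to $\psi_\varepsilon-\psi_{\varepsilon'}$. As $\varepsilon\to0$, dominated convergence gives $u\nabla\psi_\varepsilon\to u\nabla\psi$ in $L^2$. So $\psi_\varepsilon u$ is Cauchy in $H$, with limit $\psi u$, and the identity passes to the limit. ∎

**Lemma 4.** *$S$ contains no Grushin point.*

*Proof.* Use (4) with $f=xe^\xi$, centred at the Grushin point. On a neighbourhood $V$ of the origin, this frame agrees with a frame $\partial_x,\ e^{\tilde\xi}\sin x\,\partial_y$ on the torus $(\mathbb R/2\pi\mathbb Z)^2$. That structure satisfies (HB).

Take $\eta=\eta_1(x)\eta_2(y)\in C_c^\infty(V)$ with $\eta_1=\eta_2=1$ near $0$. Then $|\nabla\eta|\le C\rho$, so $\Delta\eta$ is bounded by (2). Lemma 3 with $\psi=\rho$ gives $\rho\nabla u\in L^2$. Hence
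$$\Delta(\eta u)=\eta u+2\langle\nabla\eta,\nabla u\rangle+u\Delta\eta\in L^2 .$$
By Theorem 1 on the torus, $\eta u$ is a limit of test functions in the graph norm, and hence in the $H$-norm. Multiplying these by a fixed cutoff supported in $V$ and equal to $1$ on $\operatorname{supp}\eta$ shows that $\eta u\in H$. ∎

### 3.2. A Hardy inequality at the remaining points

**Lemma 5.** *Suppose $S\ne\emptyset$. Then there are a point $q\in S$, an open neighbourhood $U$ of $q$, and a continuous function $r\ge0$ on $U$ with zero set $S\cap U$, such that:*

*(i) $r$ is locally Lipschitz on $U\setminus Z$, and $|\nabla r|$ is bounded;*

*(ii) for some $\theta<1$ and all $v\in C_c^\infty(U\setminus Z)$,*
$$\|v\,\nabla r/r\|\le\theta\|\nabla v\|+C\|v\| .$$

*Proof.* **Choice of the point.** Take a chart (4) that meets $S$. The *order* of a point is the least $j$ for which $\partial_x^jf\neq0$ there. Every iterated bracket of $X_1,X_2$ has the form $g\,\partial_y$, with $g$ in the ideal generated by the functions $\partial_x^jf$. So the bracket-generating condition makes the order finite. By Lemma 4, the order is at least $2$ on $S$. There are two cases, and in each we place $q$ at the origin.

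*Case A: some $q\in S$ in the chart has $f_y(q)\ne0$.* Let $m$ be its order. Near $q$ we can write $f=(y-k(x))\,h(x,y)$, where $h\neq0$ and $k$ vanishes to order $m$ at $0$. On the curve $Z=\{y=k(x)\}$ we have $f_x=-k'h\ne0$ for small $x\ne0$. By Lemma 4, $q$ is isolated in $S$. Set $\gamma=0$.

*Case B: $df=0$ at every point of $S$ in the chart.* Among these points choose $q$ of least order $m$. Since $\partial_x^mf\neq0$ near $q$, all nearby points of $S$ have order exactly $m$. They therefore lie on $\{\partial_x^{m-1}f=0\}$, which near $q$ is a smooth graph $x=\gamma(y)$.

In either case, replace the coordinate $x$ by $x-\gamma(y)$. On a small closed square $Q$ centred at $q$ we then have
$$X_1=\partial_x,\quad X_2=f\,(\partial_y-\gamma'\partial_x),\quad \omega=\frac{dx\,dy}{|f|},\quad S\cap Q=\{0\}\times K,$$
where $K$ is compact and $0\in K$. Taking $Q$ so small that $\partial_x^mf\ne0$ on it, Taylor's formula gives
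$$C^{-1}|x|^m\le|f(x,y_0)|\le C|x|^m\qquad(y_0\in K). \tag{5}$$

Let $U=(-\delta,\delta)^2\subset Q$. The constants in the rest of this proof do not depend on $\delta$. Define
$$F=\int_0^x|f(t,y)|\,dt,\qquad s=\operatorname{dist}(y,K),\qquad R=\sqrt{F^2+s^2},\qquad r=R^{1/3}.$$
Since $F$ is strictly increasing in $x$, the zero set of $r$ in $U$ is $S\cap U$.

**Almost conformal coordinates.** The map $(x,y)\mapsto(F,y)$ generalizes the familiar conformal map $(x|x|/2,\,y)$ of the Grushin plane. It is a homeomorphism onto its image and is locally bi-Lipschitz off $Z$. In the new coordinates, almost everywhere,
$$X_1=|f|\,\partial_F,\qquad X_2=f\,(\partial_y+\beta\,\partial_F),$$
where $\beta=F_y-\gamma'|f|=O(\delta)$ on $U$. Writing $D$ for the Euclidean gradient in $(F,y)$, we get
$$|\nabla v|^2=(1+O(\delta))\,f^2|Dv|^2,\qquad \omega=f^{-2}\,dF\,dy . \tag{6}$$

**Proof of (i).** Let $y_0\in K$ be a point nearest to $y$. Both $f$ and $F$ are Lipschitz in $y$, so (5) gives
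$$|x|^{m+1}\le C|F(x,y_0)|\le C(|F(x,y)|+s)\le CR .$$
Since $m\ge2$, it follows that $|f|\le C(|x|^m+s)\le CR^{2/3}$. As $|DR|\le1$, (6) gives $|\nabla r|\le C|f|R^{-2/3}\le C$.

**Proof of (ii).** Extend $v$ by zero to a compactly supported Lipschitz function on the $(F,y)$-plane. We claim that, for small $\delta$,
$$\frac18\iint\frac{v^2}{R^2}\,dF\,dy\ \le\ (1+C\delta)\|\nabla v\|^2+C\|v\|^2 . \tag{7}$$

In Case A we may assume $K=\{0\}$, so $R$ is the Euclidean radius. The image of $Z$ contains an arc issuing from the origin. For small $\delta$, therefore, $v$ has a zero on every circle centred at the origin. Wirtinger's inequality gives $\frac14\int_0^{2\pi}v^2\,d\alpha\le\int_0^{2\pi}v_\alpha^2\,d\alpha$ on each circle, where $\alpha$ is the polar angle. Hence
$$\frac14\iint \frac{v^2}{R^2}\,dF\,dy\le\iint|Dv|^2\,dF\,dy,$$
and (7) follows from (6).

In Case B, fix $y$. Expand $\int_0^\infty\bigl(v_F-\frac{v}{2(F+s)}\bigr)^2dF\ge0$ and integrate the cross term by parts. Do the same on the negative half-line. Since $(|F|+s)^2\le2R^2$, we obtain
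$$\frac18\int_{\mathbb R}\frac{v^2}{R^2}\,dF\le\frac14\int_{\mathbb R}\frac{v^2}{(|F|+s)^2}\,dF\le\int_{\mathbb R}v_F^2\,dF+\frac{v(0,y)^2}{s}. \tag{8}$$
If $s=0$, then $v$ vanishes near $F=0$ and the last term is absent.

Suppose $s>0$, and note that $s\le|y|<\delta$. Since $f$ and $df$ vanish at $(0,y_0)$, we have $|f(x,y)|\le Cs^2$ for $0\le x\le s$. Averaging the inequality $v(0,y)^2\le2v(x,y)^2+2s\int_0^sv_x(t,y)^2\,dt$ over $x\in(0,s)$ gives
$$\frac{v(0,y)^2}{s}\le2\int_0^s\Bigl(\frac{v^2}{s^2}+v_x^2\Bigr)dx\le C\int_0^s\bigl(v^2+\delta^2v_x^2\bigr)\frac{dx}{|f|}.$$
Insert this in (8), integrate in $y$, and use (6). This proves (7).

Finally, (6), (7) and $|DR|\le1$ give
$$\|v\,\nabla r/r\|^2\le\frac{1+C\delta}{9}\iint\frac{v^2}{R^2}\,dF\,dy\le\Bigl(\frac89+C\delta\Bigr)\|\nabla v\|^2+C\|v\|^2 .$$
For small $\delta$ this implies (ii). ∎

### 3.3. Conclusion

Suppose $S\ne\emptyset$, and take $q,U,r,\theta$ from Lemma 5. By density and Fatou's lemma, (ii) holds for every $v\in H$ that vanishes outside a compact subset of $U$.

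Choose $0\le\eta\in C_c^\infty(U)$ with $\eta(q)=1$, and put $\psi_n=\eta\min(1,nr)$. This is a multiplier that vanishes on $S$, and
$$|\nabla\psi_n|\le|\nabla\eta|+\psi_n|\nabla r|/r .$$
Lemma 3 and (ii) give $\psi_nu\in H$ and
$$\|\psi_nu\|_H=\|u\nabla\psi_n\|\le\theta\,\|\psi_nu\|_H+C\|u\|,$$
with $C$ independent of $n$. Since $\theta<1$, the sequence $\psi_nu$ is bounded in $H$. It converges to $\eta u$ in $L^2$, so $\eta u\in H$. This contradicts $q\in S$.

Thus $S=\emptyset$ and $u=0$. The basic criterion gives essential self-adjointness, and the description of the domain follows as in Step 2 of Section 2. ∎
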